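# Exact Edge Amplitudes for the Dynamically Induced Multi-Channel Kondo Effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the amplitude of the edge singularity that appears when photoemission or inverse photoemission changes the spin and the Kondo temperature of an impurity coupled to $n$ channels. For every $n$ and every spin, its dependence on the initial and final Kondo temperatures $T_i,T_f$ is obtained in closed form. The normalization is also exact when neither state is overscreened, or when the spin is unchanged. For example, adding an electron to the screened $S=1$ two-channel impurity produces a sharp line of weight $(3/\pi)|\Gamma(7/4+i\alpha/2\pi)|^4$, where $\alpha=\ln(T_i/T_f)$. In the remaining cases one spin-independent number per $n$ is left undetermined. The same number fixes the edge amplitude at all momenta for a mobile hole in the integrable spin-$n/2$ chain.

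## I. Introduction

The multi-channel Kondo model [1] is one of the few non-Fermi liquids under exact control, through the Bethe ansatz [2] and boundary conformal field theory (CFT) [3]. Fujii and Kawakami [4] observed that spectroscopy can reach this physics even when the ground state is an ordinary Kondo singlet. Removing an electron from a spin $n/2$ screened by $n$ channels leaves an overscreened impurity, and adding one leaves an underscreened impurity. They calculated edge exponents for both processes and for a mobile hole in a spin chain. Such exponents are dimensions of boundary-changing operators [5], and single-channel Kondo edges have since been observed in quantum dots [6].

An exponent depends only on two infrared fixed points. The amplitude of the edge depends on both crossovers in their entirety, and finite-size spectra do not give it. The closest exact result is due to Lukyanov, Saleur, Jacobsen and Vasseur [7], who found the overlap of two ground states with different Kondo temperatures; see also Ref. 8. These works treat one channel and spin 1/2. We know of no exact amplitude for several channels or higher spins.

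Here we obtain *the edge amplitude for any number of channels, any spin and any ratio of Kondo temperatures*, apart from one constant per $n$ in overscreened spin-changing transitions. We take from Ref. 7 the idea of deriving a functional equation from the exchange of two impurity lines. Two further steps are needed. First, the lines keep internal degrees of freedom in the infrared, so their exchange involves a second R-matrix. In the overscreened case it is of restricted solid-on-solid (RSOS) type, as for vertex operators of massive lattice models [9,10] and for kinks in the Kondo problem [11]. Second, a spin-changing amplitude has no trivial normalization point, and we normalize it by fusion.

The derivation is a field-theoretical bootstrap, not a mathematical construction. Its hypotheses are listed in §II B, and they determine the solution without a minimality guess. Section II treats the impurity and tests the result in five independent ways. Section III turns to spin chains, and §IV sums up.

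## II. Edge Amplitude in the Photoemission Spectrum

### A. model and edge exponent

We label an impurity by $a=2S$, call its spin space $V_a$, and consider

$$
{\cal H}_a=-i\sum_{m=1}^n\int dx\,\psi_m^\dagger\partial_x\psi_m+\pi g_a\sum_{m=1}^n\psi_m^\dagger(0)\,\boldsymbol\sigma\,\psi_m(0)\cdot{\bf S} \tag{1}
$$

at zero field and temperature, in the scaling limit. The Kondo temperature $T_a$ is the energy of a spinon whose rapidity equals that of the impurity. It is proportional to the $T_K$ of Ref. 4, with a factor independent of $S$. We abbreviate

$$
p=n+2,\qquad [x]=\frac{\sin(\pi x/p)}{\sin(\pi/p)},\qquad h_a=\frac{\bar a(\bar a+2)}{4p},\qquad \bar a=\min(a,n).
$$

Consider a sudden change $(a,T_a)\to(b,T_b)$ with $b=a-1$ or $b=a$. The two Kondo temperatures are independent in either case. For $b=a-1$ the core-electron operator is $d_\sigma=\langle\sigma|\iota$, where $\iota:V_a\to V_b\otimes V_1$ is the Clebsch–Gordan isometry. For $b=a$ we put $d=1$. Measuring the energy $\omega$ from threshold, we define the amplitude $C$ by

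$$
\sum_\sigma\langle d_\sigma^\dagger(t)d_\sigma(0)\rangle\simeq \frac{C}{(it)^{2\Delta}},\qquad A(\omega)\simeq\frac{C\,\omega^{2\Delta-1}}{\Gamma(2\Delta)}. \tag{2}
$$

The spectrum $A$ has total weight one. If $\Delta=0$, it contains a line $C\delta(\omega)$.

The amplitude is universal, because the ultraviolet anomalous dimension of $d$ is of order $g^2\sim\ln^{-2}(E/T_a)$, which is integrable in $\ln E$. Potential scattering multiplies the correlator by an independent charge factor [4], which we omit.

The reverse transition $a-1\to a$, again normalized to weight one, follows from the cyclicity of the thermal trace:

$$
C_{a-1\to a}=\frac{a}{a+1}\,\frac{{\cal D}_a}{{\cal D}_{a-1}}\,C_{a\to a-1}. \tag{3}
$$

Here ${\cal D}_a$ is the ground-state degeneracy [3], equal to $[a+1]$ for $a\le n$ and to $a-n+1$ for $a\ge n$.

There are two regimes. In *regime O* ($a\le n$), the fixed points arise by SU(2)$_n$ fusion with spins $a/2$ and $b/2$. In *regime U* ($b\ge n$), both arise by fusion with $n/2$, and free spins $V_{a-n}$ and $V_{b-n}$ remain. By the rule of Affleck and Ludwig [5], $d$ flows to the lowest primary in the fusion product of the two labels. Hence

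$$
\Delta=\frac{3}{4(n+2)}\quad\text{if } b=a-1<n,\qquad \Delta=0\quad\text{otherwise}. \tag{4}
$$

This differs from Ref. 4, where the photoemission dimension is $h_{n-1}$. That value connects the final fixed point to the *free* one, whereas the initial state is screened. The two agree only for $n=2$. For the same reason, the spin sector contributes no power law to inverse photoemission.

### B. impurity lines

All electrons have the same velocity. The interaction-picture evolution operator is therefore, up to a scalar, the ordered product of the scattering matrices

$$
L(u)=u+\tfrac12+\boldsymbol\sigma\cdot{\bf S},\qquad u=\frac{i}{\pi}\ln\frac{D}{T_a}, \tag{5}
$$

over the electrons that pass the impurity [2], with $D$ a cutoff. We call this product $U_a(u)$ a *line*, and continue it to complex $u$. Its field-theoretical form is studied in Refs. 12 and 13. We use three properties.

**(A) Algebra.** The Yang–Baxter equation gives

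$$
R^{ba}(u_b-u_a)\,[U_b(u_b)\otimes U_a(u_a)]=[U_a(u_a)\otimes U_b(u_b)]\,R^{ba}(u_b-u_a). \tag{6}
$$

For $a\ge b$, put $j_0=(a-b)/2$ and $j_1=(a+b)/2$. The eigenvalue of $R$ on total spin $j$ is [14]

$$
r_j(u)=\prod_{l=j_0+1}^{j}(l+u)\prod_{l=j+1}^{j_1}(l-u). \tag{7}
$$

Thus $R(u)R(-u)$ is a scalar (unitarity). Reversing one line sends $u\to-1-u$, up to a sign (crossing). The same two relations for $L$ show that, for imaginary $u$, $U_b(u)^\dagger$ is the reversed line $U_b(u-1)$.

Finally, $U_a(u)$ is the symmetrized product of $a$ spin-1/2 lines at $u-\frac{a-1}2,\dots,u+\frac{a-1}2$ (fusion).

**(B) Infrared limits.** Put $y={\rm Re}\,u+\frac12$, so that time evolution and its inverse lie at $y=\pm\frac12$. The line $a$ flows to its usual fixed point throughout the strip

$$
|y|<1+\tfrac12|n-a|. \tag{8}
$$

A spin-1/2 line with $y>(n+1)/2$ flows to a decoupled spin. Changes of fixed point at complex coupling are discussed in Ref. 13, and the Appendix locates them from the Bethe ansatz. We assume that, inside these domains, a local insertion has a long-time expansion in scaling operators whose coefficients are analytic in the $u$'s.

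**(C) Separated scales.** Let ${\cal M}$ be the leading coefficient for $d$, normalized so that $C=|{\cal M}|^2$. If $|T_a|\gg|T_b|$, only the line $a$ has reached its fixed point between the two scales, and $d$ has dimension $h_a$ there. We accordingly assume the renormalization-group bound

$$
{\cal M}=O\big(T_a^{-h_a}\,T_b^{\,h_a-\Delta}\big) \tag{9}
$$

up to a power of $\ln(T_a/T_b)$, and likewise with $a\leftrightarrow b$. Other coefficients grow at most as a power of $T_a/T_b$ or its inverse.

### C. infrared R-matrix

By Eq. (6), $R$ can be slid freely along a pair of lines. Far from other insertions it becomes a dimensionless operator $W(u)$ acting on the fixed-point lines. By scale invariance $W$ depends only on the difference $u$ of the two parameters. It inherits the Yang–Baxter equation, unitarity and crossing from $R$. In this subsection $a\ge b$ are any two spins in the same regime.

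*Regime O.* Take first $a=b=1$ and $n\ge2$; the case $n=1$ also belongs to regime U. Two spin-1/2 fixed-point lines have two fusion channels, so $W^{11}\propto1+\beta(u)e$. Here $e$ is the Temperley–Lieb generator, with $e^2=[2]e$, and $\beta(0)=0$. The Yang–Baxter equation gives

$$
\beta'=\beta'(0)\,(1+[2]\beta+\beta^2),\qquad\text{so}\qquad \beta=-\frac{\sin\mu u}{\sin(\pi/p+\mu u)} .
$$

Crossing requires a pole at $u=-1$, so $\mu\in\pi/p+\pi\mathbb Z$. The relation $W(u)W(-u)=1-u^2$ excludes poles of $\beta$ with $|{\rm Re}\,u|<1$. There is a pole at $u=-\pi/(p\mu)$, so only $\mu=\pi/p$ survives:

$$
W^{11}(u)\propto[1+u]-[u]\,e. \tag{10}
$$

For $a\le n$ and $|y|\le\frac12$, all spin-1/2 constituents of $U_a$ lie in their strip (8). We may therefore fuse Eq. (10). This gives $W=\kappa(u)\tilde R(u)$, where $\kappa$ is a scalar and $\tilde R$ is the fused RSOS matrix [15]. The matrix $\tilde R$ is crossing symmetric, and its eigenvalues $\tilde r_j$ are given by Eq. (7) with $l\pm u$ replaced by $[l\pm u]$.

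*Regime U.* Choose $0<y-\frac{a-n}{2}<1$, which lies in the strip (8). The lowest $n$ constituents of $U_a(u)$ then form an exactly screened line. The other $a-n$ have $y>(n+1)/2$ and form a free spin centered at $u+n/2$. Decompose $U_b$ in the same way.

A screened fixed-point line has a single fusion channel with any other, so crossing it gives a scalar. Two free spins cross with the bare $R$, as one sees by sending both to $y=\infty$, where the coupling vanishes. Hence $W=\kappa(u)\tilde R(u)$ with $\tilde R=R^{b-n,\,a-n}$.

*The scalar factor.* In both regimes, define

$$
B(u)=\frac{r_{j_0}(u)}{\tilde r_{j_0}(u)}=
\begin{cases}\displaystyle\prod_{l=j_0+1}^{j_1}\frac{l-u}{[l-u]}&\text{(O)},\\[3mm]
\displaystyle\prod_{l=j_1-n+1}^{j_1}(l-u)&\text{(U)}.\end{cases} \tag{11}
$$

Unitarity and crossing read $\kappa(u)\kappa(-u)=B(u)B(-u)$ and $\kappa(u)=\pm\kappa(-1-u)$. We need $w=\kappa/B$, the ratio of the eigenvalues of $W$ and $R$ in the channel $j_0$. It obeys

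$$
w(u)w(-u)=1,\qquad w(u+\tfrac12)\,w(u-\tfrac12)=\pm\frac{B(-u-\frac12)}{B(u-\frac12)}. \tag{12}
$$

By (B), $w$ is analytic for $|{\rm Re}\,u|<1$, and by the first relation it has no zeros there. The ratio $\rho$ of two solutions satisfies $\rho(u+1)\rho(u)=\pm1$, so it extends to an entire function without zeros. By (C) it is of exponential type, hence a pure exponential, and its functional equation makes it constant.

To solve Eq. (12), we use the following integrals with $x=l+\frac12$:

$$
\ln\frac{x+u}{x-u}=2\int_0^\infty\frac{ds}{s}\,e^{-2xs}\sinh 2us,
$$

$$
\ln\frac{(x+u)[x-u]}{(x-u)[x+u]}=2\int_0^\infty\frac{ds}{s}\,\frac{e^{-ps}\sinh2xs}{\sinh ps}\sinh 2us. \tag{13}
$$

Summing over $l$ and dividing the integrand by $2\cosh s$, we obtain, up to a sign,

$$
w(u)=\exp\left[2\int_0^\infty\frac{ds}{s}\,K(s)\sinh2us\right], \tag{14}
$$

$$
K(s)=\begin{cases}\dfrac{e^{-ps}\,\sinh (a+2)s\;\sinh bs}{\sinh ps\;\sinh2s}&\text{(O)},\\[4mm]
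\dfrac{e^{-(a+b-n+2)s}\,\sinh ns}{\sinh2s}&\text{(U)}.\end{cases} \tag{15}
$$

The two kernels coincide at $a=b=n$.

### D. exact amplitude

We return to $a-b\in\{0,1\}$ and put

$$
\alpha=\ln(T_a/T_b),\qquad z=u_b-u_a=i\alpha/\pi .
$$

Scaling gives ${\cal M}=(T_aT_b)^{-\Delta/2}f(z)$. By time reversal ${\cal M}$ can be chosen real, and it is then also the leading coefficient for $d^\dagger$.

Consider the pair $U_b(u_b)\otimes U_a(u_a)$ ending at a common time, with the two spins projected on $j_0$. Denote the leading coefficient of this end point by $(T_aT_b)^{-\Delta/2}m_{ba}(z)$. Inserting $R$ at the end point multiplies it by $r_{j_0}$. Sliding $R$ to the distant past instead interchanges the lines and produces $W$. Therefore

$$
m_{ba}(z)=w(z)\,m_{ab}(-z).
$$

In the interaction picture, $d$ appears as $U_b(u_b)^\dagger\,d\,U_a(u_a)$. By (A), this is the end point of $U_b(u_b-1)\otimes U_a(u_a)$. Treating $d^\dagger$ in the same way, we have

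$$
f(z)\propto m_{ba}(z-1)\propto m_{ab}(-z-1)
$$

with constant factors. By (B), $f$ is then analytic for $|{\rm Re}\,z|<3$, and

$$
f(z+1)=e^{i\chi}\,w(z)\,f(z-1). \tag{16}
$$

The constant $e^{i\chi}$ is a phase, because $f$ is real and $|w|=1$ for imaginary $z$.

Since $\sinh^2(z+1)s-\sinh^2(z-1)s=\sinh2zs\,\sinh2s$, a solution with $\chi=0$ is

$$
F(\alpha)=\exp\left[-2\int_0^\infty\frac{ds}{s}\,\frac{\sin^2(\alpha s/\pi)}{\sinh2s}\,K(s)\right]. \tag{17}
$$

It is analytic and nonzero for $|{\rm Re}\,z|<3$. For large $|\alpha|$,

$$
\ln F=-\tfrac12K(0)|\alpha|-\tfrac12K'(0)\ln|\alpha|+O(1), \tag{18}
$$

and Eq. (15) gives $K(0)=h_a+h_b-\Delta$ in both regimes.

By Eq. (16), the function $f\,e^{(h_a-h_b)\alpha/2}/F$ is entire, and its modulus has period 2 in $z$. By Eqs. (9) and (18), it grows at most polynomially. It is therefore constant, and we arrive at our main result,

$$
\boxed{\,C=c\;(T_aT_b)^{-\Delta}\left(\frac{T_b}{T_a}\right)^{h_a-h_b}F(\alpha)^2\,} \tag{19}
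$$

For $a=b$, setting $\alpha=0$ gives $c=1$. In that case $F$ is the overlap of the two ground states.

*Normalization for $b=a-1$.* Equation (7) gives $R^{1b}(a/2)=a\,\iota\bar\iota$, where $\bar\iota$ projects $V_1\otimes V_b$ onto $V_a$. The fusion relations are

$$
[U_b(u)\otimes U_1(u+\tfrac a2)]\,\iota=\iota\,U_a(u+\tfrac12),\qquad
\bar\iota\,[U_1(u+\tfrac a2)\otimes U_b(u)]=U_a(u+\tfrac12)\,\bar\iota. \tag{20}
$$

They apply at $z=-\frac12$, that is, at $\alpha=i\pi/2$. There we can slide $\iota$ away from $d_\sigma=\langle\sigma|\iota$, and $\bar\iota$ away from $d_\sigma^\dagger$. What remains is an unbroken line $b$ beside a spin-1/2 line that is interrupted between times $0$ and $t$.

In the infrared, $\iota$ and $\bar\iota$ become multiples of the normalized fusion maps of the fixed-point lines. Let $\eta$ be the product of the two multiples. Since $\iota\bar\iota=R^{1b}(a/2)/a$, the number $\eta$ is the nonzero eigenvalue of $W^{1b}(a/2)/a$.

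The interruption contributes the amplitude $\Lambda T_1^{-2\Delta}$ of a single spin-1/2 line. The normalized fusion maps then compose to a braiding phase. The three complex Kondo temperatures have equal moduli, so taking absolute values in Eq. (19) gives

$$
c=\frac{\Lambda\,\eta}{F(i\pi/2)^2}. \tag{21}
$$

In regime O, $\Lambda=\Lambda_n$ is the dimensionless amplitude for the transition $S=\frac12\to0$, and it does not depend on $a$. With $l=a/2$ and $w$ taken for the pair $(b,1)$, the top eigenvalue of $W^{1b}$ divided by that of $R^{1b}$ is

$$
w(u)\,\frac{(l-u)[l+u]}{(l+u)[l-u]} .
$$

We combine Eqs. (13)–(15) using $\sinh(b+2)s-2\cosh s\,\sinh(b+1)s=-\sinh bs$. At $u=a/2$ this yields

$$
\eta=\exp\left[-\int_0^\infty\frac{ds}{s}\,\frac{e^{-ps}\sinh as\,\sinh bs}{\sinh ps\,\cosh s}\right]\qquad\text{(O)}. \tag{22}
$$

In regime U we choose $y$ as in §II C, so that the spin-1/2 line in Eq. (20) flows to a free spin. Its amplitude is independent of $u$ by scale invariance, and tends to 1 as $y\to\infty$. Hence $\Lambda=1$. The decomposition of §II C now gives

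$$
W^{1b}(u)=\kappa_+(u)\,R^{1,b-n}(u-n/2),
$$

where $R^{1,0}(u)$ means $u+\frac12$, and $\kappa_+\to1$ as $u\to+\infty$.

By unitarity and crossing, a singlet pair of spin-1/2 lines at $u$ and $u-1$ passes the line $b$ with the scalar factor $u^2-a^2/4$. Evaluating the same factor with $W^{1b}$ gives $\kappa_+(u)\kappa_+(u-1)=x/(x-n)$, where $x=u+a/2$. The unique solution tending to 1 is

$$
\kappa_+=\frac{\Gamma(\frac{x+2}2)\,\Gamma(\frac{x-n+1}2)}{\Gamma(\frac{x+1}2)\,\Gamma(\frac{x-n+2}2)} .
$$

Since $\eta=\kappa_+(a/2)\,(a-n)/a$, we find

$$
\eta=\frac{\Gamma(\frac a2)\,\Gamma(\frac{a-n+1}2)}{\Gamma(\frac{a+1}2)\,\Gamma(\frac{a-n}2)},\qquad\Lambda=1\qquad\text{(U)}. \tag{23}
$$

### E. photoemission and inverse photoemission

We now specialize to the completely screened initial state of Ref. 4. For photoemission, $a=n$ and $b=n-1$, and the kernel reduces to $K=e^{-ps}\sinh(n-1)s/\sinh2s$. The edge is

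$$
A(\omega)\simeq\frac{c}{\Gamma(2\Delta)\,\omega}\left(\frac{\omega}{T_f}\right)^{\frac{3}{2(n+2)}}\sqrt{\frac{T_f}{T_i}}\;F(\alpha)^2, \tag{24}
$$

with $c$ given by Eqs. (21) and (22). For $n=3$, for example, $F=|\Gamma(\frac74+\frac{i\alpha}{2\pi})|^2/\Gamma(\frac74)^2$. The exponent of Ref. 4 governs, up to logarithms, the window $T_i\ll\omega\ll T_f$ when that window exists.

For inverse photoemission, Eqs. (3), (19), (21) and (23) give a line $Z\delta(\omega)$ with no free constant:

$$
Z=\frac{2\,\Gamma(\frac{n+3}2)}{\sqrt\pi\,\Gamma(\frac n2+2)}\exp\left[-2\int_0^\infty\frac{ds}{s}\,\frac{e^{-(n+3)s}\sinh ns}{\sinh^22s}\left(\cosh s-\cos\frac{2\alpha s}{\pi}\right)\right]. \tag{25}
$$

For two channels the integrals reduce to Gamma functions. The weight for $S=1\to\frac32$ and the ground-state overlap for $S=1$ are

$$
Z=\frac3\pi\left|\Gamma\!\left(\frac74+\frac{i\alpha}{2\pi}\right)\right|^4,\qquad F=\frac{1+\alpha^2/\pi^2}{\cosh(\alpha/2)}. \tag{26}
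$$

At $T_i=T_f$, about 68% of the spectrum lies in the sharp line.

### F. checks

(i) *One channel.* For $n=a=b=1$ we have $K=e^{-2s}-e^{-s}/(2\cosh s)$. The first term gives $(\alpha/2)/\sinh(\alpha/2)$, and the second gives the function $g_\infty(\alpha)$ of Ref. 7. This is the isotropic limit of their Eqs. (8) and (9).

(ii) *Logarithms.* In regime O, Eq. (18) contains the factor $|\alpha|^{b(a+2)/4}$, whose power was not an input. Between the two scales, the weakly coupled spin shifts the dimension of $d$ by $-g\,b(a+2)/4$, with $g=1/\ln[E/\min(T_a,T_b)]$. Integrating over $\ln E$ gives the same factor.

(iii) *Many channels.* For $n\to\infty$ at fixed spins, the whole crossover is perturbative [1,16]. With $x=ng/2$ and $\ell=\ln(E/T_a)$, the flow $dx/d\ell=-(2/n)x^2(1-x)$ integrates to $2\ell/n=1/x+\ln(1/x-1)$, up to a constant. The running dimension of $d$ is

$$
\gamma=\tfrac n4(g_a{\bf S}_a-g_b{\bf S}_b)^2=\tfrac12K(0)(x_a-x_b)^2+\tfrac12(\Delta+h_a-h_b)x_a^2+\tfrac12(\Delta-h_a+h_b)x_b^2 ,
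$$

and the correlator is $\exp(-2\int\gamma\,d\ell)$. The last two terms reproduce the powers of $T_a$ and $T_b$ in Eq. (19). For the first term, the substitution $x=1/(1+\xi)$ turns the Fourier transform of $x(\ell)$ into a Gamma integral, with

$$
|\hat x(k)|^2=\frac{\pi n}{2k}\,\frac{e^{-\pi nk/2}}{\sinh(\pi nk/2)}\qquad(k>0).
$$

Parseval's identity with $s=\pi k/2$ then gives

$$
\ln F=-nK(0)\int_0^\infty\frac{ds}{s}\,\sin^2\frac{\alpha s}{\pi}\,\frac{e^{-ns}}{\sinh ns}. \tag{27}
$$

This is the large-$n$ limit of Eq. (17) for all values of $\alpha/n$.

(iv) *Two channels.* Exchange anisotropy deforms $R$ but not the RSOS matrix. For spin 1/2, the ratio $F_{n=2}/F_{n=1}$ at equal deformation should therefore not depend on it. At the free-fermion point, the one-channel model consists of two Majorana resonant levels, and the two-channel model of one [17]. The ratio must then be the Toulouse overlap to the power $-\frac12$. Indeed, Eq. (15) gives

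$$
K_{n=2}-K_{n=1}=-\frac{1}{8\cosh^2s\,\cosh2s},
$$

which is $-\frac12$ times the kernel of the Toulouse overlap in Ref. 7.

(v) *Large spin.* This tests the normalization using real couplings only. For $S\to\infty$ at $\alpha=0$, Eqs. (17), (21) and (23) give

$$
\ln C=-\frac{n}{4S}-\frac{n}{16S}=-\frac{5n}{16S}.
$$

Semiclassically, the spin is a vector $S{\bf m}$. Electrons scatter with the matrix $e^{-i\vartheta\,{\bf m}\cdot\boldsymbol\sigma}$, where $\cot\vartheta=\ell/\pi S$. Anderson's orthogonality formula gives

$$
\gamma=\frac{n}{4\pi^2}\left[(\delta\vartheta)^2+\sin^2\vartheta\,(\delta{\bf m})^2\right].
$$

From $|\delta S|=\frac12$ and $(\delta{\bf S})^2=\frac34$ we have $|\delta\vartheta|=|\sin\vartheta\cos\vartheta|/2S$ and $(\delta{\bf m})^2=1/2S^2$. Hence

$$
-2\int\gamma\,d\ell=-\frac{n}{2\pi S}\int_0^\pi\left(\frac{\cos^2\vartheta}{4}+\frac12\right)d\vartheta=-\frac{5n}{16S},
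$$

in agreement with the exact formula.

## III. Application to Spin Chains

We next calculate the edge amplitude for the mobile impurity of Ref. 4. The integrable chain of Ref. 18 has spin $n/2$ on undoped sites and spin $(n-1)/2$ on a hole. We take $n\ge2$ and an even number $N$ of sites. The one-hole Bethe equations are

$$
\left(\frac{\lambda_j+in/2}{\lambda_j-in/2}\right)^{N}\frac{\lambda_j-\nu+i/2}{\lambda_j-\nu-i/2}=\prod_{k\ne j}\frac{\lambda_j-\lambda_k+i}{\lambda_j-\lambda_k-i},\qquad\prod_k\frac{\nu-\lambda_k+i/2}{\nu-\lambda_k-i/2}=1. \tag{28}
$$

The energy is $E=-\sum_jn/(\lambda_j^2+n^2/4)$, and the spin velocity is $v=\pi$. We normalize $A(q,\omega)$ to weight one at each $q$. The origin of $q$ is chosen so that $d_{q=0}$ is the supersymmetry generator.

The first equation in (28) also describes a *reference chain*: the undoped chain with an extra static spin 1/2 of rapidity $\nu$. Reference 4 used this resemblance for finite-size spectra. We extend it to matrix elements.

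Let $\Pi_x$ project the extra spin and site $x$ onto total spin $(n-1)/2$, and define

$$
{\cal L}_x=1+(e^{i\varphi}-1)\Pi_x,\qquad \nu=\frac{n+1}{2}\cot\frac\varphi2 .
$$

The translation operator of the reference chain is ${\cal T}{\cal L}_1$, where ${\cal T}$ shifts the host sites. Let $\Phi$ be a normalized eigenstate of that chain, with ${\cal T}{\cal L}_1\Phi=e^{iP}\Phi$. The nested Bethe vector [19] results from applying the hole-creating entries of the monodromy matrix to $\Phi$. Written out, it is

$$
\Psi=\sum_x\Pi_x\,{\cal L}_{x-1}\cdots{\cal L}_1\,\Phi, \tag{29}
$$

where the range of $\Pi_x$ is read as the spin of a hole at $x$. The second equation in (28) says that $e^{iPN}=1$. When it holds, $\Psi$ is a one-hole eigenstate with the energy and momentum of $\Phi$.

Let $\Psi_0$ be the undoped ground state, with energy $E_0$ and momentum $P_0$, and put $q=P-P_0$. The eigenvalue equation for $\Phi$ and the Hellmann–Feynman theorem give

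$$
(e^{i\varphi}-1)\langle\sigma,\Psi_0|\Pi_1|\Phi\rangle=(e^{iq}-1)\langle\sigma,\Psi_0|\Phi\rangle,\qquad \langle\Phi|\Pi_1|\Phi\rangle=\frac{dP}{d\varphi}. \tag{30}
$$

The first relation has the structure of the universal form factors of Ref. 20.

The states (29) are complete. By the second relation, the eigenphases increase with $\varphi$, and their total winding over one period is ${\rm rank}\,\Pi_1$. Each allowed $P$ therefore has as many solutions as there are one-hole states. Solutions with different $\varphi$ are orthogonal, because the eigenvalue equations imply $(e^{i(\varphi-\varphi')}-1)\langle\Phi'|\Pi_1|\Phi\rangle=0$. Those with $\nu=\infty$ are supersymmetry partners of undoped states, and their weight vanishes as $N\to\infty$.

Up to a phase, $\Pi_1|\sigma\rangle=\sqrt{n/(n+1)}\,d_{1,-\sigma}$. The spectral weight of $\Psi$ is thus

$$
\frac{n+1}{n}\,\frac{\sum_\sigma|\langle\sigma,\Psi_0|\Pi_1|\Phi\rangle|^2}{\langle\Phi|\Pi_1|\Phi\rangle}
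=\frac4n\,\sin^2\frac q2\;\frac{\sum_\sigma|\langle\sigma,\Psi_0|\Phi\rangle|^2}{|dP/d\nu|}.
$$

Summing over states, we obtain

$$
A(q,\omega)=\frac4n\sin^2\frac q2\int d\nu\sum_{\Phi,\sigma}|\langle\sigma,\Psi_0|\Phi\rangle|^2\,\delta(q-P+P_0)\,\delta(\omega-E+E_0), \tag{31}
$$

with momenta taken modulo $2\pi$. At all frequencies, the spectrum of the mobile hole is an integral over spectra for switching on a *static* spin 1/2.

Near the edge, $\Phi$ lies in the spin-1/2 tower of one chiral sector, so $\Delta=3/[4(n+2)]$. The tower at $\lambda=+\infty$ has velocity $-v$. It starts at the energy $\epsilon(\nu)$ and momentum $q(\nu)$ given by [18]

$$
\epsilon(\nu)=\frac{dq}{d\nu}=-\int\frac{d\lambda}{2\cosh\pi(\lambda-\nu)}\,\frac{n}{\lambda^2+n^2/4},\qquad q(+\infty)=0,\quad q(-\infty)=\pi. \tag{32}
$$

The other tower gives the mirror image $q\to-q$.

To find how the static amplitude depends on $\nu$, give the host sites rapidities $\xi_x$. Interchanging two neighboring rapidities acts on $\Phi$ and $\Psi_0$ by the same unitary R-matrix, so the overlap is symmetric in the $\xi_x$. The local coefficient of the scaling operator therefore cannot depend on which host rapidities lie near the impurity. They enter only through the effective length $\sum_xe^{\pi\xi_x}$ of this chiral sector. A common shift of $\nu$ and all $\xi_x$ changes nothing, so the amplitude is proportional to $e^{2\pi\Delta\nu}$.

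For $\nu\to\infty$ the reference chain becomes the spin-1/2 Kondo model with $T_1=2v\,e^{-\pi\nu}$, and Eq. (3) fixes the prefactor. The weight of the tower at momentum $q(\nu)-k$, summed over $\sigma$, is therefore

$$
[2]\,\Lambda_n\,(2e^{-\pi\nu})^{-2\Delta}\,\frac{k^{2\Delta-1}}{\Gamma(2\Delta)},\qquad k>0 .
$$

Inserting this into Eq. (31), we find for $0<q<\pi$

$$
A(q,\omega)\simeq\frac{8\Lambda_n\cos(\pi/p)}{n\,\Gamma(2\Delta)}\;\frac{\sin^2(q/2)}{|\epsilon|}\left[\frac{e^{\pi\nu}}{2(v+v_h)}\right]^{2\Delta}(\omega-\epsilon)^{2\Delta-1}. \tag{33}
$$

Here $\nu$ and $\epsilon$ are functions of $q$ through Eq. (32). That equation also shows that the hole velocity $v_h=d\epsilon/dq$ obeys $|v_h|<v$.

The exponent does not depend on momentum. It equals $-5/8$ for the spin-1 chain, and continues to the known value $-1/2$ for spin 1/2 [21]. Equation (33) supplies the full momentum dependence of the amplitude.

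## IV. Summary

We have determined the edge amplitude for a sudden change of spin and Kondo temperature in the $n$-channel Kondo model, Eqs. (15), (17) and (19). Under hypotheses (A)–(C), the solution is unique. It gives the ground-state overlap for every $n$ and $S$, and the inverse-photoemission weight (25), with no free constant. We have also corrected the zero-field exponents of Ref. 4 for the screening of the initial state.

For spin-changing transitions that involve an overscreened state, all spins and all ratios of Kondo temperatures reduce to the single number $\Lambda_n$. The same number normalizes the edge (33) of a mobile hole. We have not evaluated $\Lambda_n$. The exchange and fusion relations are unchanged by a rescaling of the spin-1/2 primary field, so they cannot fix it. Amplitudes in a magnetic field also remain open.

## Appendix: Domains of the infrared limits

Closing the line $a$ around a ring gives a transfer matrix $t_a$ of the spin-$n/2$ chain that underlies the Bethe equations. Put $u=-\frac12-i\lambda$, so that $y={\rm Im}\,\lambda$. A change of fixed point is a level crossing, which appears as a kink of $\ln|t_a|$ in $y$.

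The ground state consists of $n$-strings whose centers have density $N/(2\cosh\pi\lambda)$. Let $Q$ and $Q_c$ be the monic polynomials that vanish at the Bethe roots and at the string centers, respectively. To exponential accuracy in $N$, the eigenvalue formula [22] becomes

$$
t_a\propto Q\!\left(\lambda+i\tfrac{a+1}2\right)Q\!\left(\lambda-i\tfrac{a+1}2\right)\sum_{r=-a/2}^{a/2}\ \prod_{r'=-(n-1)/2}^{(n-1)/2}\zeta(\lambda+ir+ir'),
$$

where $\zeta(\lambda)=\lambda^N/[Q_c(\lambda+\frac i2)Q_c(\lambda-\frac i2)]$. The density gives $\zeta\simeq\tanh^N(\pi\lambda/2)$ for $|{\rm Im}\,\lambda|<\frac12$, and $\zeta\simeq1$ outside. The term $r$ is thus exponentially small precisely when $|y+r|<n/2$. By symmetry we take $y\ge0$.

For $a\ge n$, there are $a-n+1$ dominant terms, each equal to 1. The two $Q$ factors meet no line of roots until $y=1+(a-n)/2$.

For $a<n$ and $y<(n-a)/2$, each term has double lines of poles, which cancel against the lines of roots of the two $Q$ factors. At $y=(n-a)/2$, the dominant term has a single line of poles and one $Q$ factor has a line of roots, so they cancel again. The first uncancelled line of roots lies at $y=1+(n-a)/2$. These two cases give Eq. (8).

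For $a=1$ and $y>(n+1)/2$, both terms equal 1 and no further roots are met. This is the twofold degeneracy of a decoupled spin.
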